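\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Sn}{{\mathbb S^{n-1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\capa}{\operatorname{cap}}

\title[BBM localization for general obstacles]
{The Bourgain--Brezis--Mironescu localization for general obstacle
problems: reduction to the exponent $sp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
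\maketitle

\begin{abstract}
We consider the Bourgain--Brezis--Mironescu energies in $W^{s,p}$,
$1<p<\infty$, with a pinning condition on arbitrary sets. As $s\uparrow1$,
their $\Gamma$-limit lies between the $\Gamma$-limits of the local Dirichlet
energies with the same obstacles and exponents $sp-\tau$ and $sp$, whenever
$\tau\to0$ and $\tau^{1-s}\to1$. If the obstacles have no details smaller
than $r$ and $(1-s)\log\log(1/r)\to0$, the exponent $sp$ alone determines the
limit. For $p<n$ this condition is optimal, and when it fails we find the
optimal lower bound. For separated obstacles we compute the limit, including
the conformal case $p=n$.
\end{abstract}

\section{Introduction}

Let $U\subset\Rn$, $n\ge2$, be a bounded connected Lipschitz open set and let
$p\in(1,\infty)$. Bourgain, Brezis and Mironescu \cite{BBM} (BBM in what
follows) proved that the energies
\[
 \cE_s(u,U):=(1-s)[u]^p_{s,p;U}
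 =(1-s)\int_{U\times U}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
\]
converge as $s\uparrow1$ to
\[
 \cD(u):=K_{n,p}\int_U|\nabla u|^p\,dx\quad\text{if }u\in W^{1,p}(U),
 \qquad \cD(u):=+\infty\quad\text{otherwise},
\]
with $K_{n,p}$ as in \eqref{e:K}. Ponce \cite{PonceGamma} showed that $\cD$ is
also their $\Gamma$-limit in $L^p(U)$.

When the admissible functions must vanish on many small obstacles, a
capacitary term may appear in the limit. For local energies this goes back to
Marchenko and Khruslov \cite{MK} and to Cioranescu and Murat \cite{CM}, and
arbitrary obstacles are covered by the theory of capacitary measures
\cite{DM,DMM}. Fractional energies of fixed order were treated in
\cite{CafMel,Foc10,DFZ}, and convolution-type energies on periodically
perforated domains in \cite{AGL,BF}.

The two limits were first taken simultaneously by Focardi \cite{Foc26}. There
$p<n$, and the obstacles are translates of $\lambda_jT$, with $T$ a fixed open
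set, centred on a Delone set of spacing $\eps_j$. For
$\lambda_j=\eps_j^{n/(n-s_jp)}$ the limit is the classical one, whatever the
relative rates of $\eps_j$ and $1-s_j$ \cite[Theorem~5.1]{Foc26}. For
$\lambda_j=\eps_j^{n/(n-p)}$ there are three regimes, governed by
$(1-s_j)|\log\eps_j|$ \cite[Theorem~5.5]{Foc26}. The same parameter occurs for
oscillating coefficients \cite{BMS}.

The first of these sizes is the critical one for the \emph{local} energy
$\int|\nabla u|^{s_jp}$. We show that this is an instance of a general
principle, which needs no separation, no common shape and no restriction on
$p$, and we find the threshold at which the principle breaks down.

\subsection{Overview of the main results}
Let $s_j\uparrow1$, let $E_j\subset U$ be arbitrary measurable sets, and let
$q_j\to p$ with $q_j\le p$. Define on $L^p(U)$
\begin{align}
 \cF_j(u)&:=\begin{cases}\cE_{s_j}(u,U),&u=0\text{ a.e. on }E_j,\\
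 +\infty,&\text{otherwise},\end{cases}\label{e:Fj}\\
 \cG_j[q_j](u)&:=\begin{cases}K_{n,p}\displaystyle\int_U|\nabla u|^{q_j}\,dx,
 &u\in W^{1,q_j}(U),\ u=0\text{ a.e. on }E_j,\\
 +\infty,&\text{otherwise}.\end{cases}\label{e:Gj}
\end{align}
In this overview we suppose that the $\Gamma$-limits $\cF$ and $\cG[q_j]$ exist
in $L^p(U)$, which is always true along a subsequence.

Theorem~\ref{t:general} makes no assumption on the obstacles. It gives
\begin{equation}\label{e:intro1}
 \cG[s_jp-\tau_j]\le\cF\le\cG[s_jp]
 \qquad\text{whenever }\tau_j\downarrow0\text{ and }\tau_j^{1-s_j}\to1 .
\end{equation}
The gap $\tau_j$ may be smaller than every power of $1-s_j$; for instance
$\tau_j=\exp(-(1-s_j)^{-1/2})$ is allowed.

One would like to take $\tau_j=0$. Suppose that $E_j$ is thick below a scale
$r_j$ in the sense of \eqref{e:thick}, as is any union of balls of radii at
least $r_j$, and that
\[
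 (1-s_j)\log\log(e/r_j)\longrightarrow\ell\in[0,+\infty].
\]
Theorem~\ref{t:thick} states that
\begin{equation}\label{e:intro2}
 e^{-p\ell}\,\cG[s_jp]+(1-e^{-p\ell})\,\cD\le\cF\le\cG[s_jp].
\end{equation}
Thus $\cF=\cG[s_jp]$ unless the obstacles have details that are doubly
exponentially small in $(1-s_j)^{-1}$. If moreover $(1-s_j)\log r_j\to0$, then
$\cF=\cG[p]$, so every $\Gamma$-convergence result for the $p$-Dirichlet
integral with such obstacles holds for the BBM energies too.

The identity $\cF=\cG[s_jp]$ is false in general. For $p<n$ and every
$\ell\in(0,+\infty]$, Theorem~\ref{t:optimal} exhibits finite unions of balls
for which the first inequality in \eqref{e:intro2} is an equality at the
constants, and the second is strict. Hence neither the condition $\ell=0$ nor
the factor $e^{-p\ell}$ can be improved. For $\ell>0$ and general obstacles we
obtain these bounds, but no formula for $\cF$.

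For separated obstacles of arbitrary shapes and sizes we do compute the limit,
at all rates (Theorem~\ref{t:separated}). Corollary~\ref{c:explicit} recovers
both theorems of \cite{Foc26} and extends them to $p=n$. In that case the shape
of the obstacles plays no role. For the classical size
$\lambda_j=\exp(-a\eps_j^{-n/(n-1)})$, the classical capacitary term is
multiplied by
\begin{equation}\label{e:intro3}
 \Big(\frac{x}{e^x-1}\Big)^{n-1},\qquad
 x:=\frac{na}{n-1}\lim_j\,(1-s_j)\,\eps_j^{-\frac n{n-1}}\in[0,+\infty],
\end{equation}
understood as $1$ for $x=0$ and as $0$ for $x=+\infty$. This agrees with the
regimes found by Braides and Sigalotti \cite{BS,Sig} for local energies whose
exponent tends to $n$.

\subsection{Key results for the proofs}
The upper bound in \eqref{e:intro1} is the Gagliardo--Nirenberg embedding
$W^{1,sp}\cap L^\infty\subset W^{s,p}$ (see \cite{BM}), for which we find the
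asymptotically sharp constant. The main new tool is a converse modulo uniformly
small functions (Lemmas~\ref{l:scales} and~\ref{l:approx}). Given $\delta>0$,
if $1-s$ and $\tau$ are small, then for every $u\in W^{s,p}(U)$ there is $v$
between $0$ and $u$ with $\|u-v\|_\infty\le\delta$ and
\[
 \tau^{p(1-s)}K_{n,p}\int_U|\nabla v|^{sp-\tau}\,dx
 \le(1+\delta)\,\cE_s(u,U)+\delta\|u\|^p_{L^p(U)} .
\]
Since $v$ vanishes wherever $u$ does, the geometry of the obstacles never
enters. We apply the Lipschitz truncation of Acerbi and Fusco \cite{AF} to
mollifications of $u$ at a sparse sequence of scales, and glue the results by
the recursion known in hysteresis as the play operator. The truncation levels
are selected by averaging, in the spirit of \cite{DMS}.

Links between $W^{s,p}$ and $W^{1,sp}$ are known in other forms. The two
capacities are comparable in one direction, up to a constant, and have different
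null sets \cite[Sections~4.4 and~5.5]{AH}. The space $W^{1,sp}$ also appears in
Mironescu's factorization of circle-valued $W^{s,p}$ maps \cite{Mir}. For a
fixed open set, the normalized fractional capacities converge to the
$p$-capacity \cite{Kol}, \cite[Corollary~3.2]{Foc26}. Our
Corollary~\ref{c:cap} is a comparison with asymptotically sharp constants that
is uniform over all sets.

\subsection{Heuristic ideas of the asymptotics}
This subsection is not used in the proofs. Put $\gamma=p(1-s)$ and consider a
smooth profile $u$ of height $h$ and width $\rho$. Only interactions at distances
below $\rho$ matter, and they have total weight $\rho^\gamma$. As
$|\nabla u|\sim h/\rho$,
\[
 \cE_s(u)\approx K_{n,p}\,\rho^\gamma\int|\nabla u|^p
 \approx K_{n,p}\,h^\gamma\int|\nabla u|^{sp}.
\]
The width has disappeared, and the two energies differ only for exponentially
small heights. A function has to drop by an amount of order one to reach the
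obstacle. If there are no details below $r$, it has about $\log(1/r)$ dyadic
scales over which to spread this drop. Steps much lower than $1/\log(1/r)$ can
be ignored, so the worst factor is $(\log(1/r))^{-\gamma}\approx e^{-p\ell}$.
It is attained when all scales contribute equally, which happens for Cantor-type
sets of dimension $n-sp$.

\subsection{Outline of the paper}
Section~\ref{s:prelim} collects notation and known inequalities.
Section~\ref{s:local} compares $\cE_s$ with local energies, and
Section~\ref{s:approx} proves the approximation lemma. General obstacles are
treated in Section~\ref{s:general} and separated ones in
Section~\ref{s:separated}. The appendix contains a boundary estimate.

\section{Preliminaries and uniform inequalities as
\texorpdfstring{$s\uparrow1$}{s tends to 1}}\label{s:prelim}

\subsection{Basic notation}
We write $|A|$ for Lebesgue measure, $(u)_A$ for the mean of $u$ on $A$,
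$\omega_n:=|B_1|$ and $d(x):=\operatorname{dist}(x,\Rn\setminus U)$. Set
\begin{equation}\label{e:K}
 K_{n,q}:=\frac1q\int_\Sn|e_1\cdot\sigma|^q\,d\sigma,\qquad K:=K_{n,p},
 \qquad\gamma:=p(1-s).
\end{equation}
We always take $s\ge1/2$ so close to $1$ that $\gamma\le1$ and
$sp\ge(1+p)/2$. All local exponents $q$ lie in $[(1+p)/2,p]$. Unless otherwise
indicated, $C$ depends only on $n,p,U$. With
$Q_hu(x):=(u(x+h)-u(x))/|h|$, polar coordinates give
\begin{equation}\label{e:polar}
 \cE_s(u,A)=\frac1p\int_0^\infty\!\!\int_\Sn\int_{A\cap(A-t\sigma)}
 |Q_{t\sigma}u|^p\,dx\,d\sigma\,d(t^\gamma).
\end{equation}
We also put $\cN_s(u):=\cE_s(u,U)+\|u\|_{L^p(U)}^p$.

For a measurable subset $T$ of a ball $B$, let $C_{s,p}(T,B)$ and $C_q(T,B)$ be
the infima of $[\varphi]^p_{s,p;\Rn}$ and of $\int_\Rn|\nabla\varphi|^q$ among
the functions with $\varphi\ge1$ a.e. on $T$ and $\varphi=0$ a.e. outside $B$.
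For $q<n$ and $T$ bounded, $\capa_q(T):=\lim_{R\to\infty}C_q(T,B_R)$. Recall that
\begin{equation}\label{e:kq}
 k_q(R):=C_q(B_1,B_R)=n\omega_n\Big(\int_1^Rt^{-\frac{n-1}{q-1}}\,dt\Big)^{1-q}.
\end{equation}

\subsection{Uniform inequalities}
A direct integration gives
\begin{equation}\label{e:cutoff}
 (1-s)\int_\Rn\frac{\min\{1,|h|/\rho\}^p}{|h|^{n+sp}}\,dh\le C\rho^{-sp}.
\end{equation}
We use the usual extension $u\mapsto\bar u$ from $U$ to $\Rn$, obtained by a
partition of unity and reflection in bi-Lipschitz charts
\cite[Section~5]{DNPV}. It is bounded in $W^{1,q}$ uniformly in $q$, and
\begin{equation}\label{e:ext}
 \cE_s(\bar u,\Rn)+\|\bar u\|^p_{L^p(\Rn)}\le C\cN_s(u).
\end{equation}
Indeed, reflections and changes of chart cost bounded factors, and the
cut-off functions are controlled by \eqref{e:cutoff}.

If $A$ is a ball or a cube of diameter $\rho$, then \cite{PoncePoincare}
\begin{equation}\label{e:PW}
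 \|u-(u)_A\|^p_{L^p(A)}\le C\rho^{sp}\,\cE_s(u,A).
\end{equation}
The mean may be omitted if $u$ vanishes on at least half of $A$. For $sp<n$
and compactly supported $u$, Maz'ya and Shaposhnikova \cite{MS} proved that
\begin{equation}\label{e:MS}
 \|u\|^p_{L^{np/(n-sp)}(\Rn)}\le C(n-sp)^{1-p}\,\cE_s(u,\Rn).
\end{equation}

Let $\cM$ be the Hardy--Littlewood maximal operator. At Lebesgue points $x,y$
of $f\in W^{1,1}_{\rm loc}(\Rn)$ we have the classical estimates
\begin{equation}\label{e:max}
 \begin{gathered}
 \fint_{B_\rho(x)}|f-f(x)|\,dz\le C\rho\,\cM|\nabla f|(x),\\
 |f(x)-f(y)|\le C|x-y|\big(\cM|\nabla f|(x)+\cM|\nabla f|(y)\big).
 \end{gathered}
\end{equation}
If $A$ is a ball or a cube and $V\subset A$ is a Borel subset of a sphere, the
$W^{1,1}$ trace inequality gives
\begin{equation}\label{e:trace}
 \int_V|f-(f)_A|\,d\mathcal H^{n-1}\le C\int_A|\nabla f|\,dx .
\end{equation}

Finally, by \cite[Lemma~2.1]{EG} there are $b\in C_c^\infty(\Rn;\Rn)$ and
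$\rho_*>0$ such that $\Psi_\rho:=\mathrm{id}+\rho b$ satisfies
\begin{equation}\label{e:shift}
 d(\Psi_\rho(x))\ge\rho\qquad\text{for }x\in U,\ 0<\rho\le\rho_* .
\end{equation}
We take $\rho_*$ so small that $\Psi_\rho$ is a diffeomorphism of $\Rn$ with
$\|D\Psi_\rho\|\le1+C\rho\le2$ and $|\det D\Psi_\rho|^{-1}\le1+C\rho$.

\section{Comparison with local energies}\label{s:local}

We begin with the upper bound.

\begin{proposition}[Sharp Gagliardo--Nirenberg inequality]\label{p:GN}
Let $q=sp$ and let $u\in W^{1,q}(U)$ have oscillation at most $\omega<\infty$.
Then
\[
 \cE_s(u,U)\le\omega^\gamma\Big((K+o(1))\int_U|\nabla u|^q\,dx
 +C(1-s)\int_U|u|^q\,dx\Big),
\]
where $o(1)\to0$ as $s\uparrow1$, independently of $u$. The same holds with
$\Rn$ in place of $U$, and then the last term can be omitted.
\end{proposition}

\begin{proof}
Let $\Phi_\Lambda(z):=z^p$ for $0\le z\le\Lambda$ and
$\Phi_\Lambda(z):=p\Lambda^{p-1}z-(p-1)\Lambda^p$ for $z>\Lambda$. This function
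is convex and increasing. Since $|Q_{t\sigma}u|\le\omega/t$, Jensen's inequality
along segments gives
\[
 \int_{\{d>t\}}|Q_{t\sigma}u|^p\,dx
 =\int_{\{d>t\}}\Phi_{\omega/t}(|Q_{t\sigma}u|)\,dx
 \le\int_U\Phi_{\omega/t}(|\partial_\sigma u|)\,dx .
\]
For $z>0$,
\[
 \int_0^\infty\Phi_{\omega/t}(z)\,d(t^\gamma)
 \le z^p\Big(\frac\omega z\Big)^\gamma
 +p\gamma\,\omega^{p-1}z\int_{\omega/z}^\infty t^{-q}\,dt
 =\omega^\gamma z^q\Big(1+\frac{p\gamma}{q-1}\Big).
\]
By \eqref{e:polar}, the pairs with $|x-y|<d(x)$ therefore contribute at most
\[
 \omega^\gamma\Big(1+\frac{p\gamma}{q-1}\Big)\frac qpK_{n,q}\int_U|\nabla u|^q\,dx .
\]
On $\Rn$ there are no other pairs. On $U$, for the remaining ones we use
$|u(x)-u(y)|^p\le\omega^\gamma|u(x)-u(y)|^q$ and Lemma~\ref{l:boundary}. They
contribute at most $C(1-s)\omega^\gamma\|u\|^q_{W^{1,q}(U)}$.
\end{proof}

Next we bound $\cE_s$ from below by an average of Dirichlet integrals of
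mollifications. Fix a probability density $\psi\in C_c^\infty(B_{1/4})$ and
set, for integers $0\le i<m$,
\[
 \psi_m:=2^{mn}\psi(2^m\cdot),\qquad\phi_m:=\psi_m*\psi_{m+1}*\cdots,\qquad
 \pi_{i,m}:=\psi_i*\cdots*\psi_{m-1}.
\]
Then $\phi_m=2^{mn}\phi_0(2^m\cdot)$ is a smooth probability density with
compact support in $B_{2^{-m-1}}$. The probability density $\pi_{i,m}$ satisfies
\begin{equation}\label{e:pi}
 \phi_i=\pi_{i,m}*\phi_m,\qquad\pi_{i,m}\le C2^{in}\chi_{B_{2^{-i-1}}}.
\end{equation}
For $u\in L^p(U)$ put $f_m:=\bar u*\phi_m$, $U_m:=\{d>2^{-m}\}$, and
\[
 D_m(u):=\int_{U_m}|\nabla f_m|^p\,dx,\qquad
 D^*_m(u):=\int_\Rn|\nabla f_m|^p\,dx,\qquad
 a_m:=2^{-m\gamma}-2^{-(m+1)\gamma}.
\]
Each $D_m$ is continuous on $L^p(U)$. By \eqref{e:pi}, Jensen's inequality and
lower semicontinuity,
\begin{equation}\label{e:mono}
 D_i(u)\le D_m(u)\quad\text{for }i\le m,\qquad\sup_mKD_m(u)\ge\cD(u).
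\end{equation}

\begin{lemma}[Decomposition into scales]\label{l:scales}
For $u\in W^{s,p}(U)$ we have $\sum_ma_mD_m^*(u)\le C\cN_s(u)$. Moreover, for
every $\delta>0$ and all $s$ close enough to $1$, independently of $u$,
\[
 K\sum_{m\ge0}a_mD_m(u)\le\cE_s(u,U)+\delta\cN_s(u).
\]
\end{lemma}

\begin{proof}
Let $W_m:=2^{m(n+p)}\int_{|h|<2^{-m}}\|\bar u(\cdot+h)-\bar u\|_p^p\,dh$.
The derivatives of $\phi_m$ have zero mean, so
\[
 \|\nabla f_m\|_p^p+2^{-mp}\|D^2f_m\|_p^p\le CW_m .
\]
Since $a_m\le\gamma2^{-m\gamma}$, summing a geometric series and using
\eqref{e:ext} gives $\sum_ma_mW_m\le C\cE_s(\bar u,\Rn)\le C\cN_s(u)$. This
proves the first assertion.

Write \eqref{e:polar} as $\cE_s(u,U)=\int_0^\infty e(t)\,d(t^\gamma)$. Fix an
integer $N\ge1$ and let $2^{-m-N-1}<t\le2^{-m-N}$. On $U_m$, the function
$Q_{t\sigma}f_m=\phi_m*Q_{t\sigma}\bar u$ involves only values of
$Q_{t\sigma}u$ on $U\cap(U-t\sigma)$. Moreover
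$\|\partial_\sigma f_m-Q_{t\sigma}f_m\|_p\le t\|D^2f_m\|_p$. Integrating in
$\sigma$ we find
\[
 (KD_m(u))^{1/p}\le e(t)^{1/p}+C2^{-N}W_m^{1/p}.
\]
The interval of such $t$ has measure $2^{-N\gamma}a_m$ with respect to
$d(t^\gamma)$. By Minkowski's inequality,
\[
 \Big(K\sum_ma_mD_m(u)\Big)^{1/p}
 \le\big(2^{N\gamma}\cE_s(u,U)\big)^{1/p}+C2^{-N}\cN_s(u)^{1/p}.
\]
Choose first $N$ large and then $\gamma$ small.
\end{proof}

\section{The uniform approximation lemma}\label{s:approx}

This section contains the main step of the paper.

\begin{lemma}[Uniform approximation]\label{l:approx}
For every $\delta\in(0,1)$ there is $\delta_0=\delta_0(\delta,n,p,U)>0$ with the
following property. Let $1-s<\delta_0$, $0<\tau<\delta_0$, $q:=sp-\tau$ and
$u\in W^{s,p}(U)$. Then there is $v\in W^{1,q}(U)$, lying between $0$ and $u$
a.e., such that $\|u-v\|_{L^\infty(U)}\le\delta$ and
\begin{equation}\label{e:approx}
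 \tau^\gamma\int_U|\nabla v|^q\,dx
 \le\sum_{m:\,2^{-m}\le\tau}a_mD_m(u)+\delta\cN_s(u).
\end{equation}
\end{lemma}

\begin{proof}
We use parameters $\eta\in(0,\min\{1,\rho_*\})$, $L\ge4$ and $\theta\in[0,1]$.
The constants $C$ do not depend on them. For $k\ge0$ let $\rho_k=2^{-i_k}$ be
the largest power of $2$ not exceeding $\eta\tau L^{-(k+1)(1+\tau)}$, and set
\[
 \Lambda_k:=L^{k+\theta},\qquad m_k:=i_{k+1}+1 .
\]
The integers $i_k$ increase strictly and do not depend on $\theta$, and
\begin{equation}\label{e:sum}
 \sum_{k\ge0}\rho_k\Lambda_k\le\frac{\eta\tau}{L^\tau-1}\le\eta .
\end{equation}

\emph{Step 1. Lipschitz approximations.}
Define
\[
 u_k:=f_{i_k}\circ\Psi_{\rho_k},\qquad
 \Omega_k:=\{x\in\Rn:\cM|\nabla f_{m_k}|(x)>\Lambda_k\}.
\]
By \eqref{e:pi}, for $l\in\{k,k+1\}$ the value $u_l(x)$ is an average of
$f_{m_k}$ over $B_{C\rho_l}(x)$ with a weight bounded by $C\rho_l^{-n}$. If
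$x\notin\Omega_k$, it follows from \eqref{e:max} that
$|u_l(x)-f_{m_k}(x)|\le C\rho_k\Lambda_k$. Similarly
$|\nabla u_k|\le C\Lambda_k$ on $B_{\rho_k}(x)$. In particular, for a constant
$C_1=C_1(n,U)$,
\begin{equation}\label{e:good}
 |u_{k+1}-u_k|\le C_1\rho_k\Lambda_k,\qquad|\nabla u_k|\le C\Lambda_k
 \qquad\text{on }\Rn\setminus\Omega_k .
\end{equation}
Moreover $u_k$ is $C\Lambda_k$-Lipschitz on $\Rn\setminus\Omega_k$. For points
at distance less than $\rho_k$ this follows from the gradient bound on
$B_{\rho_k}(x)$. For the others, compare $u_k$ with $f_{m_k}$ and use the second
estimate in \eqref{e:max}. Let $\tilde u_k$ be a $C\Lambda_k$-Lipschitz function
on $\Rn$ that equals $u_k$ outside $\Omega_k$.

\emph{Step 2. Gluing.}
Put $h_k:=C_1\sum_{l<k}\rho_l\Lambda_l$, so that $h_k\le h:=C_1\eta$ by
\eqref{e:sum}. Define Lipschitz functions by
\[
 v_0:=\tilde u_0,\qquad
 v_k:=\max\big\{\tilde u_k-h_k,\ \min\{v_{k-1},\tilde u_k+h_k\}\big\}.
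\]
Then $|v_k-\tilde u_k|\le h_k$. Outside $\Omega_{k-1}\cup\Omega_k$,
\eqref{e:good} gives $|v_{k-1}-\tilde u_k|\le h_k$. Hence
\begin{equation}\label{e:switch}
 \{v_k\ne v_{k-1}\}\subset\Omega_{k-1}\cup\Omega_k,\qquad
 v_k=\tilde u_k\pm h_k\ \text{ on }\{v_k\ne v_{k-1}\}.
\end{equation}
Let $A_0:=U\setminus\Omega_0$ and $A_k:=(U\cap\Omega_{k-1})\setminus\Omega_k$
for $k\ge1$. Fix $N$. For $x\in U$ let $k$ be the last index $k\le N$ with
$v_k(x)\ne v_{k-1}(x)$, or $k=0$ if there is none. By \eqref{e:switch} and the
locality of the gradient, for a.e. $x\in U$ one of the following holds:
\[
 x\in\Omega_k\ \text{ and }\ |\nabla v_N(x)|\le C\Lambda_k;\qquad
 x\in A_k\ \text{ and }\ \nabla v_N(x)=\nabla u_k(x).
\]
Set $w_k:=L^{(1-k)(p-q)}$. Then $\Lambda_k^q\le w_k\Lambda_k^p$, and for $z\ge0$
\[
 z^q\le w_0z^p+(p-q),\qquad
 z^q\le\Lambda_{k-1}^{q-p}(z^p+\Lambda_{k-1}^p)
 \le w_kz^p+w_{k-1}\Lambda_{k-1}^p\quad(k\ge1).
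\]
Consequently, for every $N$ and a.e. in $U$,
\begin{equation}\label{e:g}
 |\nabla v_N|^q\le(p-q)+g,\qquad
 g:=\sum_{k\ge0}w_k\big(|\nabla u_k|^p\chi_{A_k}+C\Lambda_k^p\chi_{\Omega_k}\big).
\end{equation}
We write $\int_\Rn g\,dx=\sum_kw_kI_k$, where
$I_k:=\int_{A_k}|\nabla u_k|^p\,dx+C\Lambda_k^p|\Omega_k|$.

\emph{Step 3. Estimate at a fixed scale.}
Fix $m$ and consider the indices $k$ with $m_k\le m$. Put
\[
 Y:=|\nabla f_m|\chi_{U_m},\qquad H:=\cM(\cM|\nabla f_m|).
\]
By \eqref{e:pi} we have $|\nabla f_{m_k}|\le C\cM|\nabla f_m|$, so
$\Omega_k\subset\{CH>\Lambda_k\}$. If $x\in U$, then
$B_{\rho_k/2}(\Psi_{\rho_k}(x))\subset U_m$ by \eqref{e:shift}. Thus, with
$\pi:=\pi_{i_k,m}$,
\[
 |\nabla u_k|\le(1+C\eta)\,(\pi*Y)\circ\Psi_{\rho_k}\qquad\text{in }U .
\]
We split $Y$ according to its values. With $\Lambda_{-1}:=0$, let
\[
 Y_k:=Y\chi_{\{\Lambda_{k-1}<Y\le\Lambda_k\}},\qquad
 Z_k:=Y\chi_{\{Y>\Lambda_k\}},
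\]
so that $Y\le Y_k+\Lambda_{k-1}+Z_k$. On $A_k$ we also have
$|\nabla u_k|\le C\Lambda_k$ by \eqref{e:good}, and therefore
\[
 |\nabla u_k|\le(1+C\eta)\big(\pi*Y_k+\Lambda_{k-1}
 +\min\{C\Lambda_k,\pi*Z_k\}\big)\circ\Psi_{\rho_k}\qquad\text{on }A_k .
\]
Now use $(y+z)^p\le(1+\eta)y^p+C_\eta z^p$ and
$\min\{y,z\}^p\le y^{p-1}z$, change variables, and apply Young's convolution
inequality. This gives
\[
 \int_{A_k}|\nabla u_k|^p\,dx\le(1+C\eta)\int Y_k^p\,dx
 +C_\eta\Big(\Lambda_{k-1}^p|\Omega_{k-1}|+\Lambda_k^{p-1}\int Z_k\,dx\Big),
\]
where the term containing $\Omega_{k-1}$ is absent for $k=0$. At each point at
most one $Y_k$ is nonzero, so $\sum_k\int Y_k^p\le D_m(u)$. Hence
\begin{equation}\label{e:fixedm}
 \sum_{k:\,m_k\le m}I_k\le(1+C\eta)D_m(u)+C_\eta R_m(\theta),
\end{equation}
where
\[
 R_m(\theta):=\sum_{k\ge0}\Big(\Lambda_k^p\,|\{CH>\Lambda_k\}|
 +\Lambda_k^{p-1}\int_{\{Y>\Lambda_k\}}Y\,dx\Big).
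\]
The functions $H$ and $Y$ do not depend on $\theta$. Since $p>1$, Fubini's
theorem and the maximal theorem yield
\begin{align*}
 \int_0^1R_m(\theta)\,d\theta
 &\le\frac1{\log L}\int_0^\infty\Big(\Lambda^{p-1}|\{CH>\Lambda\}|
 +\Lambda^{p-2}\int_{\{Y>\Lambda\}}Y\,dx\Big)d\Lambda\\
 &\le\frac{C}{\log L}D_m^*(u).
\end{align*}
By Lemma~\ref{l:scales} we can fix $\theta$ such that
\begin{equation}\label{e:theta}
 \sum_ma_mR_m(\theta)\le\frac{C}{\log L}\cN_s(u).
\end{equation}

\emph{Step 4. Summation over the scales.}
As $\gamma\le1$, we have $(1+\tau)\gamma\le\gamma+\tau=p-q$. Hence
\[
 \sum_{m\ge m_k}a_m=\Big(\frac{\rho_{k+1}}2\Big)^\gamma
 \ge\Big(\frac{\eta\tau}4\Big)^\gamma L^{-(k+2)(p-q)}
 =\Big(\frac\eta4\Big)^\gamma L^{-3(p-q)}\,\tau^\gamma w_k .
\]
If $\delta_0$ is small in terms of $\eta$ and $L$, it follows that
$\tau^\gamma w_k\le(1+\eta)\sum_{m\ge m_k}a_m$ for all $k$. Note also that
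$2^{-m_0}\le\tau$. Multiplying by $I_k$, exchanging the sums, and using
\eqref{e:fixedm}, \eqref{e:theta} and Lemma~\ref{l:scales}, we obtain
\begin{equation}\label{e:intg}
 \tau^\gamma\int_\Rn g\,dx\le\sum_{m:\,2^{-m}\le\tau}a_mD_m(u)
 +\Big(C\eta+\frac{C_\eta}{\log L}\Big)\cN_s(u).
\end{equation}

\emph{Step 5. Conclusion.}
Since $w_k\Lambda_k^p\ge1$, \eqref{e:intg} implies $\sum_k|\Omega_k|<\infty$.
So a.e. $x\in U$ lies in only finitely many $\Omega_k$. For such $x$, by
\eqref{e:switch}, $v_k(x)$ is eventually equal to some value $v_\infty(x)$, and
$\tilde u_k(x)=u_k(x)$ for large $k$. At Lebesgue points $u_k(x)\to u(x)$, so
$|v_\infty-u|\le h$ a.e. in $U$. By \eqref{e:g}, the a.e. convergence and
Poincar\'e's inequality, $(v_k)$ is bounded in $W^{1,q}(U)$. Thus
$v_\infty\in W^{1,q}(U)$, and $|\nabla v_\infty|^q\le(p-q)+g$ a.e. by locality.

Set $v:=\operatorname{sgn}(v_\infty)(|v_\infty|-2h)_+$. Then $v$ lies between
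$0$ and $u$, $|u-v|\le3h$, and $v=0$ where $|u|\le h$. By Chebyshev's
inequality,
\[
 \int_U|\nabla v|^q\,dx\le(p-q)h^{-p}\|u\|_{L^p(U)}^p+\int_\Rn g\,dx .
\]
In view of \eqref{e:intg}, it remains to choose $\eta$ small, then $L$ large,
and finally $\delta_0$ small.
\end{proof}

\begin{corollary}[Uniform comparison of capacities]\label{c:cap}
As $s\uparrow1$ and $\tau\downarrow0$, uniformly over all measurable
$T\subset B_1$,
\[
 (1-o(1))\,\tau^\gamma K\,C_{sp-\tau}(T,B_1)\le(1-s)C_{s,p}(T,B_1)
 \le(1+o(1))\,K\,C_{sp}(T,B_1).
\]
\end{corollary}

\begin{proof}
For the upper bound apply Proposition~\ref{p:GN} on $\Rn$ to competitors with
values in $[0,1]$. For the lower bound let $u$ be a competitor for
$C_{s,p}(T,B_1)$ and take $U=B_2$. By \eqref{e:PW},
$\cN_s(u)\le C\cE_s(u,\Rn)$. If $v$ is given by Lemma~\ref{l:approx}, then
$v/(1-\delta)$, extended by zero, is a competitor for $C_{sp-\tau}(T,B_1)$.
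Conclude by \eqref{e:approx} and Lemma~\ref{l:scales}.
\end{proof}

\section{General obstacles in the BBM regime}\label{s:general}

Let $s_j\uparrow1$, $\gamma_j:=p(1-s_j)$, and let $E_j\subset U$ be measurable.
We denote by $\cF^-$ and $\cF^+$ the $\Gamma$-lower and $\Gamma$-upper limits in
$L^p(U)$ of the functionals \eqref{e:Fj}, and by $\cG^\pm[q_j]$ those of
\eqref{e:Gj}. A formula containing $\pm$ holds once with all signs $+$ and once
with all signs $-$. We use the convention $0\cdot\infty=0$.

Truncation preserves the constraint and decreases all these energies, and
$\Gamma$-limits are lower semicontinuous. So in order to compare two of these
families it suffices to consider sequences that are bounded in $L^\infty(U)$.

\begin{theorem}[Arbitrary obstacles]\label{t:general}
Let $p\in(1,\infty)$, and let $\tau_j>0$ satisfy $\tau_j\to0$ and
$\tau_j^{p(1-s_j)}\to\kappa\in[0,1]$. Then, for every sequence $(E_j)$,
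\[
 \kappa\,\cG^\pm[s_jp-\tau_j]+(1-\kappa)\,\cD\le\cF^\pm\le\cG^\pm[s_jp].
\]
\end{theorem}

\begin{proof}
If $u_j\to u$ is bounded in $L^\infty(U)$, Proposition~\ref{p:GN} gives
$\cF_j(u_j)\le(1+o(1))\cG_j[s_jp](u_j)+o(1)$. This proves the second
inequality.

For the first, let $u_j\to u$ in $L^p(U)$ with $\sup_j\cF_j(u_j)<\infty$,
possibly along a subsequence. Apply Lemmas~\ref{l:scales} and~\ref{l:approx}
with $\delta=\delta_j\to0$ slowly enough. We get $v_j\to u$ in $L^p(U)$,
vanishing a.e. on $E_j$, with
\[
 \tau_j^{\gamma_j}\,\cG_j[s_jp-\tau_j](v_j)
 +K\sum_{m:\,2^{-m}>\tau_j}a_mD_m(u_j)\le\cF_j(u_j)+o(1).
\]
For fixed $i$, by \eqref{e:mono} the sum is at least
$(2^{-i\gamma_j}-\tau_j^{\gamma_j})D_i(u_j)$, which tends to
$(1-\kappa)D_i(u)$. Hence
$\kappa\,\cG^\pm[s_jp-\tau_j](u)+(1-\kappa)KD_i(u)\le\cF^\pm(u)$. Let
$i\to\infty$ and use \eqref{e:mono} again.
\end{proof}

\begin{remark}[Unilateral and thin obstacles]
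The proof uses only that the constraint passes from $u$ to every function lying
between $0$ and $u$. So Theorem~\ref{t:general} also holds for the constraint
$u\ge0$ a.e. on $E_j$. It holds as well for the constraint that $u$ vanish a.e.
in some neighbourhood of $E_j$, which is meaningful for sets of measure zero.
\end{remark}

We now remove the gap $\tau_j$. Fix $c>0$. We call a measurable set $E\subset U$
\emph{thick below} $r\in(0,1]$ if
\begin{equation}\label{e:thick}
 |E\cap B_\rho(x)|\ge c|B_\rho|\qquad\text{for all }x\in E,\ 0<\rho\le r .
\end{equation}
Every union of open balls contained in $U$, of radii at least $r$, has this
property with $c=2^{-n}$. Nothing is required at scales above $r$.

\begin{theorem}[Reduction to the exponent $sp$]\label{t:thick}
Let $p\in(1,\infty)$. Let $E_j$ be thick below $r_j$, with $c$ independent of
$j$, and assume that
\begin{equation}\label{e:ell}
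 (1-s_j)\log\log(e/r_j)\longrightarrow\ell\in[0,+\infty].
\end{equation}
Then
\[
 e^{-p\ell}\,\cG^\pm[s_jp]+(1-e^{-p\ell})\,\cD\le\cF^\pm\le\cG^\pm[s_jp].
\]
In particular, if $\ell=0$, then $(\cF_j)$ $\Gamma$-converges if and only if
$(\cG_j[s_jp])$ does, and the limits coincide. If $(1-s_j)\log r_j\to0$, then
also $\cF^\pm=\cG^\pm[p]$.
\end{theorem}

The proof rests on a purely local fact, which combines Lipschitz truncation
with a pointwise Hardy inequality as in \cite{Haj}.

\begin{lemma}\label{l:exponent}
Let $E_j$ be thick below $r_j$, and let $q_j\le q_j'\le p$ satisfy $q_j\to p$
and $(q_j'-q_j)\log(e/r_j)\to0$. Then $\cG^\pm[q_j]=\cG^\pm[q_j']$.
\end{lemma}

\begin{proof}
The inequality $\le$ follows from $z^{q_j}\le z^{q_j'}+(q_j'-q_j)$. For the
converse, let $v_j\to u$ with $|v_j|\le M$, $M\ge1$, and
$\sup_j\cG_j[q_j](v_j)<\infty$. Extend $v_j$ to $\Rn$, truncate the extension at
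$\pm M$, and put $G:=\cM|\nabla v_j|$. In this proof $C$ may depend on $c$, $M$
and the energy bound, so that $\int G^{q_j}\le C$.

Choose $L_j\to\infty$ with $(q_j'-q_j)\log L_j\to0$. Averaging with respect to
$d\Lambda/\Lambda$, we find $\Lambda\in[M/r_j,L_jM/r_j]$ such that
\begin{equation}\label{e:level}
 \Lambda^{q_j}|\{G>\Lambda\}|\le C/\log L_j .
\end{equation}
Let $X$ be the set of Lebesgue points of $v_j$ at which $G\le\Lambda$. We claim
that
\[
 |v_j(x)|\le C\Lambda|x-y|\qquad\text{for }x\in X,\ y\in E_j .
\]
If $|x-y|>r_j$, this follows from $\Lambda\ge M/r_j$. If
$0<\rho:=|x-y|\le r_j$, then $v_j$ vanishes on a fixed fraction of
$B_{2\rho}(x)$ by \eqref{e:thick}, and we apply \eqref{e:max}. If $x=y$, the
same argument applies to $B_\rho(x)$ with $\rho\to0$.

By the claim and \eqref{e:max}, the function equal to $v_j$ on $X$ and to $0$ on
$E_j$ is $C\Lambda$-Lipschitz. Extend it to a $C\Lambda$-Lipschitz function
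$\hat v_j$ on $\Rn$ with $|\hat v_j|\le M$. By \eqref{e:level}, $\hat v_j\to u$
in $L^p(U)$ and
\[
 \int_U|\nabla\hat v_j|^{q_j'}\,dx
 \le(C\Lambda)^{q_j'-q_j}\Big(\int_U|\nabla v_j|^{q_j}\,dx+\frac C{\log L_j}\Big).
\]
The factor in front tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thick}]
Take $\tau_j:=(1-s_j)/\log(e/r_j)$. Then $\tau_j^{\gamma_j}\to e^{-p\ell}$ by
\eqref{e:ell}, and $\cG^\pm[s_jp-\tau_j]=\cG^\pm[s_jp]$ by
Lemma~\ref{l:exponent}. Apply Theorem~\ref{t:general}. If
$(1-s_j)\log r_j\to0$, then $\ell=0$, and the lemma also gives
$\cG^\pm[s_jp]=\cG^\pm[p]$.
\end{proof}

The next result shows that the double logarithm and the constant $e^{-p\ell}$
are exact.

\begin{theorem}[Optimality]\label{t:optimal}
Let $p\in(1,n)$, $s_j\uparrow1$ and $\ell\in(0,+\infty]$. There are finite
unions of balls $E_j\subset U$, thick below scales $r_j$ satisfying
\eqref{e:ell}, such that at the constant function $1$
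\[
 \cG^\pm[s_jp](1)=K\capa_p(B_1)|U|,\qquad
 \cF^\pm(1)=e^{-p\ell}K\capa_p(B_1)|U| .
\]
\end{theorem}

\begin{proof}
We omit the index $j$ and take $j$ large. Put $q:=sp$ and $\eta:=1-s$, and choose
integers $M\to\infty$ with $(1-s)\log M\to\ell$.

\emph{Step 1. Construction.}
Let $\{\xi_l\}$ be a maximal $\eta$-separated subset of $\Sn$. Let $V_l\subset\Sn$
be its Vorono\"i cells, and set
\[
 \alpha_l:=\frac{\mathcal H^{n-1}(V_l)}{n\omega_n},\qquad
 \rho_l:=\alpha_l^{1/(n-q)}.
\]
Then $\sum_l\alpha_l=1$ and $\alpha_l$ is comparable to $\eta^{n-1}$. Since $q$
stays away from $1$ and $n$, we have $\max_l\rho_l=o(\eta)$ and
$\min_l\rho_l\ge\eta^{C_0}$ for some constant $C_0$.

We build a family of trees with $M$ generations. Each node $P$ has a centre
$x_P$, an inner radius $r_P$ and an outer radius $R_P$. Set $\eps:=1/M$ and
define $\lambda$ by $\lambda^{n-q}=\eps^nM^{q-1}$, so that
$\lambda/\eps=M^{-1/(n-q)}\to0$. The roots are centred at the points
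$x_P\in\eps\mathbb Z^n$ with $x_P+(-\frac\eps2,\frac\eps2)^n\subset U$, and have
$r_P=\lambda$, $R_P=\eps/4$. The children $P_l$ of a node $P$ are given by
\[
 x_{P_l}:=x_P+(1-\eta)r_P\xi_l,\qquad r_{P_l}:=\rho_lr_P,\qquad
 R_{P_l}:=\eta r_P/4 .
\]
The outer balls of the children are disjoint and lie in the inner ball of $P$.
Also $\min_PR_P/r_P\to\infty$. Thus the nodes whose outer balls contain a given
point form a chain, along which the inner radii decrease at least by a factor
$2$.

Let $E$ be the union of the inner balls of the last generation. It is thick
below $r:=\lambda\eta^{C_0M}$, and
$\log\log(e/r)=\log M+\log|\log\eta|+O(1)$, so \eqref{e:ell} holds. Since
$r_{P_l}^{n-q}=\alpha_lr_P^{n-q}$, all generations give the same contribution to
\begin{equation}\label{e:Sigma}
 \Sigma:=\sum_Pr_P^{n-q}=M\cdot\#\{\text{roots}\}\cdot\lambda^{n-q}
 =M^q(|U|+o(1)).
\end{equation}

\emph{Step 2. Upper bounds.}
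Fix $R>1$ and $\varphi\in C_c^\infty(B_R)$ with $0\le\varphi\le1$ and
$\varphi=1$ on $B_1$. Put $\varphi_P(x):=\varphi((x-x_P)/r_P)$ and
$z:=M^{-1}\sum_P\varphi_P$. Then $0\le z\le1$, $z=1$ on $E$, and
$|\{z\ne0\}|\to0$. So $1-z$ is admissible and tends to $1$.

The gradient of $\varphi_P$ is supported in the annulus
$\{r_P\le|x-x_P|\le Rr_P\}$. The annuli of two distinct nodes $P,P'$ are at
distance greater than $\min\{r_P,r_{P'}\}$. In particular
$\int|\nabla z|^q=M^{-q}\Sigma\int|\nabla\varphi|^q$, and \eqref{e:Sigma} gives
\begin{equation}\label{e:exG}
 \cG^+[s_jp](1)\le K\capa_p(B_1)|U|
\end{equation}
after taking the infimum over $\varphi$ and $R$.

Let $t=|x-y|$. If $\varphi_P(x)\ne\varphi_P(y)$, the segment $[x,y]$ meets the
annulus of $P$. Hence at most one such node has $r_P\ge t$, and
\[
 M|z(x)-z(y)|\le\Big(\sum_P|\varphi_P(x)-\varphi_P(y)|^p\Big)^{1/p}
 +N_t(x)+N_t(y),
\]
where $N_t(x)$ counts the nodes with $r_P<t$ and $x\in B_{Rr_P}(x_P)$. These
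nodes form a chain, and the smallest has $t/r_P\ge2^{N_t(x)-1}$. Therefore
\[
 N_t(x)^p\le C\sum_{P:\,r_P<t}\frac t{r_P}\chi_{B_{Rr_P}(x_P)}(x),\qquad
 \iint\frac{N_{|x-y|}(x)^p}{|x-y|^{n+q}}\,dx\,dy\le CR^n\Sigma,
\]
where we used that $q$ stays away from $1$. By scaling and Minkowski's
inequality,
\[
 \cE_s(z,\Rn)\le M^{-p}\Sigma
 \Big(\cE_s(\varphi,\Rn)^{1/p}+\big(CR^n(1-s)\big)^{1/p}\Big)^p .
\]
Now $M^{-p}\Sigma\to e^{-p\ell}|U|$ by \eqref{e:Sigma}, and
$\cE_s(\varphi,\Rn)\to K\int|\nabla\varphi|^p$ by the BBM formula. Hence
\begin{equation}\label{e:exF}
 \cF^+(1)\le e^{-p\ell}K\capa_p(B_1)|U| .
\end{equation}

\emph{Step 3. Lower bound for the local energies.}
Let $v=v_j\to1$ in $L^p(U)$ vanish a.e. on $E$, with $\int_U|\nabla v|^q$
bounded. Let $\mu_P$ and $\mu_P^+$ be the means of $v$ on the inner and outer
spheres of $P$. In the last generation $\mu_P=0$. Integration along rays gives
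\[
 |\mu_P^+-\mu_P|\le\frac1{n\omega_n}
 \int_{\{r_P<|x-x_P|<R_P\}}|\nabla v|\,|x-x_P|^{1-n}\,dx .
\]
If $P$ has children, the ball $B_{2\eta r_P}(x_P+r_P\xi_l)$ contains both
$x_P+r_PV_l$ and the outer sphere of $P_l$. Both have area comparable to
$(\eta r_P)^{n-1}$, and these balls have bounded overlap. So \eqref{e:trace}
yields
\[
 \Big|\mu_P-\sum_l\alpha_l\mu^+_{P_l}\Big|\le Cr_P^{1-n}\int_{S_P}|\nabla v|\,dx,
 \qquad S_P:=\big\{\big||x-x_P|-r_P\big|<2\eta r_P\big\}.
\]
Multiply both estimates by $r_P^{n-q}$ and sum over all nodes. The sum
telescopes, and
\begin{equation}\label{e:tele}
 \lambda^{n-q}\sum_{\text{roots}}\mu_P^+\le\int_U|\nabla v|\,(g_1+Cg_2)\,dx,
\end{equation}
where
\[
 g_1:=\sum_P\frac{r_P^{n-q}|x-x_P|^{1-n}}{n\omega_n}\chi_{\{r_P<|x-x_P|<R_P\}},
 \qquad g_2:=\sum_Pr_P^{1-q}\chi_{S_P}.
\]
Let $q':=q/(q-1)$. The annuli in $g_1$ are disjoint, so \eqref{e:kq} gives
$\int g_1^{q'}\le\Sigma\,\capa_q(B_1)^{-1/(q-1)}$. The terms of $g_2$ grow
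geometrically along chains, so
$\int g_2^{q'}\le C\sum_Pr_P^{-q}|S_P|\le C\eta\Sigma$. By \eqref{e:trace} in the
cubes of side $\eps$, we have $\sum_{\text{roots}}\eps^n\mu_P^+\to|U|$. Thus the
left-hand side of \eqref{e:tele} equals $M^{q-1}(|U|+o(1))$. H\"older's
inequality and \eqref{e:Sigma} now give
\[
 |U|\le\|\nabla v\|_{L^q(U)}\,|U|^{1/q'}\capa_q(B_1)^{-1/q}+o(1).
\]
Hence $\cG^-[s_jp](1)\ge K\capa_p(B_1)|U|$. With \eqref{e:exG} this proves the
first identity. The second follows from \eqref{e:exF} and
Theorem~\ref{t:thick}.
\end{proof}

\section{Separated obstacles and the conformal case}\label{s:separated}

Let $\eps_j\to0$. For each $j$ let $B_j^i:=B_{\eps_j}(x_j^i)$ be pairwise
disjoint balls meeting $U$, and let $T_j^i\subset B_{\eps_j/2}(x_j^i)$ be
measurable. Set
\[
 E_j:=U\cap\bigcup_iT_j^i,\qquad c_j^i:=(1-s_j)C_{s_j,p}(T_j^i,B_j^i).
\]
Convergence of measures is tested against $C_c(U)$.

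\begin{theorem}[Separated obstacles]\label{t:separated}
Let $p\in(1,\infty)$. Assume that $\sup_{i,j}\eps_j^{-n}c_j^i<\infty$ and that
$\sum_ic_j^i\delta_{x_j^i}\rightharpoonup\beta\,dx$. Then $(\cF_j)$
$\Gamma$-converges in $L^p(U)$ to
\[
 \cF(u):=\cD(u)+\int_U\beta|u|^p\,dx .
\]
\end{theorem}

Note that $\beta\in L^\infty(U)$ by the bound on $c_j^i$. The theorem follows
from the next two propositions. We use truncations, as is customary for scalar
local problems, instead of the joining and filling lemma of \cite{Foc26}. In the
proofs we often omit the index $j$, and $C$ may depend on the bounds assumed.

\begin{proposition}[The $\Gamma$-liminf inequality]
We have $\cF^-\ge\cF$.
\end{proposition}

\begin{proof}
Let $u_j\to u$ with $\sup_j\cF_j(u_j)<\infty$. Then $u\in W^{1,p}(U)$, and on
replacing $u_j$ by $|u_j|$ we may assume $u_j\ge0$. Call $B^i$ good if
$B^i\subset U$ and $\cE_s(u_j,B^i)\le\eps^{n-1}$. The other balls have total
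volume $O(\eps)$. Fix $\delta>0$, and on each good ball set
\[
 b_i:=(u_j)_{B^i},\qquad\zeta_i:=(b_i-\delta-u_j)_+,\qquad S_i:=\{\zeta_i>0\}.
\]
By \eqref{e:PW}, $|S_i|\le C\delta^{-p}\eps^{n+sp-1}=o(\eps^n)$ uniformly in
$i$. Choose $t=o(\eps)$ with $t^n\ge2\max_i|S_i|$. Cover
$\hat B^i:=B_{3\eps/4}(x^i)$ by non-overlapping cubes of side $t$ contained in
$B^i$. Since $\zeta_i$ vanishes on at least half of each cube, \eqref{e:PW} gives
\[
 \int_{\hat B^i}\zeta_i^p\,dx\le Ct^{sp}\,\cE_s(\zeta_i,B^i).
\]
Let $\chi_i$ be a $4/\eps$-Lipschitz cut-off, equal to $1$ on $B_{\eps/2}(x^i)$
and to $0$ outside $\hat B^i$. By \eqref{e:cutoff},
\[
 \cE_s(\chi_i\zeta_i,\Rn)^{1/p}\le\cE_s(\zeta_i,B^i)^{1/p}
 +C\eps^{-s}\|\zeta_i\|_{L^p(\hat B^i)}\le(1+o(1))\,\cE_s(\zeta_i,B^i)^{1/p}.
\]
On $T^i$ we have $\chi_i\zeta_i=(b_i-\delta)_+$, so
$c^i(b_i-\delta)_+^p\le(1+o(1))\cE_s(\zeta_i,B^i)$. Only pairs with a point in
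$S_i$ contribute to $\cE_s(\zeta_i,B^i)$, and the increments of $\zeta_i$ do not
exceed those of $u_j$. With $S:=\bigcup_iS_i$ we obtain
\begin{equation}\label{e:split}
 \cE_s(u_j,U)\ge(1-o(1))\sum_{\text{good}}c^i(b_i-\delta)_+^p
 +\cE_s(u_j,U\setminus S),\qquad|S|\to0 .
\end{equation}

The functions $\sum_{\text{good}}c^i|B^i|^{-1}\chi_{B^i}$ converge weakly-$*$ to
$\beta$ in $L^\infty(U)$. By \eqref{e:PW}, the function equal to $b_i$ on each
good ball and to $u_j$ elsewhere tends to $u$ in $L^p(U)$. So the sum in
\eqref{e:split} tends to $\int_U\beta(u-\delta)_+^p\,dx$.

For the last term, let $\xi\in C_c^\infty(U\times\Sn)$ and let $t_0>0$ be small.
Consider the measure $\nu_j:=dx\,d\sigma\,d(t^{\gamma_j})$ on
$U\times\Sn\times(0,t_0)$. Since $d(t^{\gamma_j})$ tends to the Dirac mass at
$0$, moving the difference quotient onto $\xi$ shows that
\[
 \int\xi\,Q_{t\sigma}u_j\,d\nu_j\longrightarrow
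 \int_\Sn\int_U\xi\,\partial_\sigma u\,dx\,d\sigma .
\]
The set where $x\in S$ or $x+t\sigma\in S$ has $\nu_j$-measure at most $C|S|$.
By H\"older's inequality and the energy bound, removing it does not change the
limit. Hence, by \eqref{e:polar},
\[
 \int_\Sn\int_U\xi\,\partial_\sigma u\,dx\,d\sigma
 \le\|\xi\|_{L^{p'}}\liminf_j\big(p\,\cE_{s_j}(u_j,U\setminus S)\big)^{1/p}.
\]
Taking the supremum over $\xi$ gives
$\liminf_j\cE_{s_j}(u_j,U\setminus S)\ge\cD(u)$. Insert this in \eqref{e:split}
and let $\delta\to0$.
\end{proof}

\begin{proposition}[The $\Gamma$-limsup inequality]
We have $\cF^+\le\cF$.
\end{proposition}

\begin{proof}
By density we may take $u$ Lipschitz on $\Rn$. Choose competitors
$0\le\varphi_i\le1$ for $C_{s,p}(T^i,B^i)$ with
$\cE_s(\varphi_i,\Rn)\le c^i+\eps^{n+1}$. Fix $\delta\in(0,1)$ and put
\[
 z:=\sum_i\frac{(\varphi_i-\delta)_+}{1-\delta},\qquad S:=\{z>0\},\qquad
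 u_j:=(1-z)u .
\]
By \eqref{e:PW}, $\int\varphi_i^p\le C\eps^{n+sp}$. So $|S|\to0$, and $u_j$ is an
admissible sequence tending to $u$. The pairs of points outside $S$ contribute
at most $\cE_s(u,U)$, which tends to $\cD(u)$. Label any other pair so that
$z(x)\ge z(y)$. Then $x\in S\cap B^i$ for some $i$, and
\[
 |u_j(x)-u_j(y)|\le\operatorname{Lip}(u)|x-y|
 +\frac{|u(x)|}{1-\delta}|\varphi_i(x)-\varphi_i(y)| .
\]
On these pairs the first term has normalized energy $O(|S|)$. The second has
normalized energy at most
$(1-\delta)^{-p}\sum_i(c^i+\eps^{n+1})\sup_{B^i}|u|^p$, which tends to
$(1-\delta)^{-p}\int_U\beta|u|^p\,dx$. Use Minkowski's inequality and let
$\delta\to0$.
\end{proof}

We finally evaluate $\beta$ for obstacles of a common shape.

\begin{corollary}\label{c:explicit}
Let $T\Subset B_1$ be nonempty and open, and let $T_j^i=x_j^i+\lambda_jT$ with
$\lambda_j/\eps_j\to0$. Assume that
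$\eps_j^n\sum_i\delta_{x_j^i}\rightharpoonup\vartheta\,dx$. In each of the
following cases, with $\mathfrak c\in[0,\infty)$, the functionals $\cF_j$
$\Gamma$-converge to $\cD(u)+K\mathfrak c\int_U\vartheta|u|^p\,dx$:
\begin{itemize}
\item[(i)] $p<n$ and $\eps_j^{-n}\lambda_j^{n-s_jp}\capa_p(T)\to\mathfrak c$;
\item[(ii)] $p=n$ and, with $\alpha_j:=n(1-s_j)/(s_jn-1)$,
\[
 n\omega_n\,\eps_j^{-n}
 \Big(\frac{\alpha_j}{\lambda_j^{-\alpha_j}-\eps_j^{-\alpha_j}}\Big)^{s_jn-1}
 \longrightarrow\mathfrak c .
\]
\end{itemize}
\end{corollary}

\begin{proof}
With $R_j:=\eps_j/\lambda_j\to\infty$ we have
$c_j^i=\lambda_j^{n-s_jp}(1-s_j)C_{s_j,p}(T,B_{R_j})$. For $p<n$,
\cite[Corollary~3.2]{Foc26} states that
$(1-s_j)C_{s_j,p}(T,B_{R_j})\to K\capa_p(T)$. So (i) follows from
Theorem~\ref{t:separated}.

Let $p=n$ and $q=sn$. By \eqref{e:kq}, the expression in (ii) equals
$\eps^{-n}\lambda^{n-q}k_q(R)$. It therefore suffices to prove that
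\begin{equation}\label{e:conformal}
 (1-s)C_{s,n}(T,B_R)=(1+o(1))\,Kk_q(R)\qquad\text{as }s\uparrow1,\ R\to\infty .
\end{equation}
The inequality $\le$ follows from $T\subset B_1$ and Corollary~\ref{c:cap},
after scaling.

For the converse, recall that symmetric decreasing rearrangement does not
increase the Gagliardo seminorm \cite[Theorem~9.2]{AL}. If $|T|=|B_\rho|$, it
follows that $C_{s,n}(T,B_R)\ge\rho^\gamma C_{s,n}(B_1,B_{R/\rho})$. Since
$\rho^\gamma\to1$ and $k_q(R/\rho)/k_q(R)\to1$, we may assume that $T=B_1$.

Fix $A\ge1$ and put $R':=\min\{R,e^{A/\gamma}\}$. Suppose that $R>R'$, and let
$\varphi$ be a radially decreasing almost optimal competitor for
$C_{s,n}(B_1,B_R)$. The upper bound and \eqref{e:kq} give
$\cE_s(\varphi,\Rn)\le Ck_q(e^{1/\gamma})\le C\gamma^{n-1}$. Since $n-sn=\gamma$,
\eqref{e:MS} yields $\|\varphi\|_{L^{n^2/\gamma}}\le C$. Hence
$\varphi^n\le C(R')^{-\gamma}=Ce^{-A}$ outside $B_{R'}$. Subtracting this level
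and taking the positive part, we find, for $A$ large,
\[
 C_{s,n}(B_1,B_R)\ge(1-Ce^{-A/n})\,C_{s,n}(B_1,B_{R'}).
\]
This is trivially true also if $R=R'$. Corollary~\ref{c:cap} with
$\tau=\gamma^2$, after scaling, gives
\[
 (1-s)C_{s,n}(B_1,B_{R'})\ge(1-o(1))\,K(R')^{-\tau}k_{q-\tau}(R').
\]
Here $\tau\log R'\le A\gamma\to0$, and $R'\to\infty$. So $(R')^{-\tau}\to1$, and
$k_{q-\tau}(R')/k_q(R')\to1$ by \eqref{e:kq}. As $k_q(R')\ge k_q(R)$, letting
$A\to\infty$ proves \eqref{e:conformal}.
\end{proof}

\begin{remark}
Case (i) with $\lambda_j=\eps_j^{n/(n-s_jp)}$ and with
$\lambda_j=\eps_j^{n/(n-p)}$ gives the $\Gamma$-limits of
\cite[Theorems~5.1 and~5.5]{Foc26}; the centres need not be relatively dense.
In case (ii), take $\lambda_j=e^{-t_j}$ with $t_j=a\eps_j^{-n/(n-1)}$, $a>0$.
The expression there becomes
\[
 n\omega_na^{1-n}\,t_j^{\gamma_j}
 \Big(\frac{\alpha_jt_j}{e^{\alpha_jt_j}-\eps_j^{-\alpha_j}}\Big)^{s_jn-1}.
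\]
Both $t_j^{\gamma_j}$ and $\eps_j^{-\alpha_j}$ are $e^{o(\alpha_jt_j)}$. If
$\alpha_jt_j\to x$, we obtain
$\mathfrak c=n\omega_na^{1-n}(x/(e^x-1))^{n-1}$, which is \eqref{e:intro3}.
\end{remark}

\appendix
\section{An elementary boundary estimate}

\begin{lemma}\label{l:boundary}
For every $u\in W^{1,q}(U)$,
\[
 \iint_{\{(x,y)\in U\times U:\ |x-y|\ge d(x)\}}
 \frac{|u(x)-u(y)|^q}{|x-y|^{n+q}}\,dx\,dy\le C\|u\|^q_{W^{1,q}(U)} .
\]
\end{lemma}

\begin{proof}
We may assume $u\in C^1(\overline U)$. The pairs with $|x-y|\ge\rho_*/8$
contribute at most $C\|u\|_{L^q(U)}^q$. For a dyadic number $t\le\rho_*/4$, let
$P_t$ be the set of pairs with $t/2<|x-y|\le t$ and $d(x)\le|x-y|$. Both points
lie in $N_t:=\{0<d\le2t\}$. We join them through $\Psi_{4t}(x)$ and
$\Psi_{4t}(y)$. By \eqref{e:shift},
\begin{align*}
 \int_{N_t}|u\circ\Psi_{4t}-u|^q\,dx
 &\le Ct^{q-1}\int_0^{4t}\!\!\int_{\{\rho\le d\le Ct\}}|\nabla u|^q\,dx\,d\rho\\
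 &\le Ct^{q-1}\int_{\{0<d\le Ct\}}d\,|\nabla u|^q\,dx .
\end{align*}
The segment between $\Psi_{4t}(x)$ and $\Psi_{4t}(y)$ has length at most $2t$
and lies in $\{2t\le d\le Ct\}$. Therefore
\[
 \iint_{P_t}|u(\Psi_{4t}(x))-u(\Psi_{4t}(y))|^q\,dx\,dy
 \le Ct^{n+q}\int_{\{2t\le d\le Ct\}}|\nabla u|^q\,dx .
\]
So $P_t$ contributes at most $C\int_{\{0<d\le Ct\}}(d/t)|\nabla u|^q\,dx$.
Summing over dyadic $t$ completes the proof.
\end{proof}

\end{document}
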